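# Is Commitment Necessary? On the (Im)possibility of Monopoly Revenue in Repeated Sales

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller posts a price in each of $T$ rounds to one buyer whose private value never changes. With commitment, she earns $T$ times the one-shot monopoly revenue $M$. How much can she earn without it? Results for finitely supported values suggest that she must charge the lowest value in almost every round. For continuous values the question has remained open, even for the uniform distribution on $[0,1]$. We show that the uniform game has a perfect Bayesian equilibrium with revenue $T/4-O(1)$, which is optimal up to the additive constant. More generally, for every value density that is bounded away from zero (and Lipschitz near $0$ if its support starts there), equilibrium revenues fill $[0,TM]$ up to an additive constant. The general result holds when prices have an arbitrary finite cap or the players observe a public random signal. In contrast, a large atom at the lowest value can keep every equilibrium $\Omega(T)$ below $TM$. Both results come from the buyer's ability to imitate other values.

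## 1 Introduction

A seller who meets the same buyer many times would like to learn his value from his purchases. The buyer knows this, and may refuse a good offer today to obtain better offers tomorrow. This is the *ratchet effect*. Its basic model is the repeated sales game: a value is drawn once from a known distribution $F$, and in each of $T$ rounds the seller posts a price for a fresh item. A seller who commits to her pricing algorithm earns at best $TM$, where $M$ is the one-shot monopoly revenue [Baron and Besanko, 1984]. This is her Stackelberg value.

Without commitment, the known results are pessimistic. Hart and Tirole [1988] treat two values, and Schmidt [1993] treats finitely many values under a Markov-type restriction. In both papers the price equals the lowest value in all but a bounded number of rounds. Devanur, Peres and Sivan [2019] study continuous distributions. They prove that, for atomless distributions with lowest value $0$, equilibria in pure threshold strategies do not exist beyond two rounds. For the uniform distribution they obtain revenue $\Theta(\sqrt T)$ by giving the seller partial commitment. They compare this with a revenue of $O(1)$ without commitment, a figure extrapolated from finite supports. To our knowledge, neither the revenue nor the existence of equilibria in the long uniform game had been established.

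In this paper we ask: *can a seller who commits to nothing approach her Stackelberg value in an exact equilibrium of the finite game?* We find that she can, with a total loss that does not grow with $T$.

**Our Model and Contributions.** We start from an idea of Ananthakrishnan, Haghtalab, Podimata and Yang [2024], who study algorithms that are best responses to each other. They summarize a whole interaction by a statistic in which payoffs are linear. The informed player can obtain another type's statistic by running that type's algorithm, and this limits what the uninformed player can do with what she learns. In repeated sales, the statistic is the expected number of purchases together with the expected payment. We apply the imitation argument after every history, including the seller's deviations.

- In Section 3 we show that, for positive densities and any finite price cap, every number in $[0,TM]$ is within a constant of an equilibrium revenue (Theorem 3.1). The lower end is surprising too. With values uniform on $[1,1.1]$, there is an equilibrium in which the seller gives the item away in almost every round.
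- In the same section we bound the revenue of *every* equilibrium when the lowest value carries an atom (Theorem 3.2). The bound needs neither finite support nor a Markov restriction, and it can lie $\Omega(T)$ below $TM$.
- In Section 4 we remove the price cap (Theorem 4.1). For the uniform distribution, this gives revenue $T/4-O(1)$ in exactly the game of Devanur et al. For other densities we use a public random signal, only to ensure that certain continuation games have an equilibrium.

**On the two roles of imitation.** Imitation is usually seen as the source of the seller's weakness. Suppose, however, that concealing his value is worth at least one free item to every buyer. Then buyers can credibly reject every unexpected offer, even at price zero. The seller gains nothing by departing from her plan, so she is in effect committed to it. The difficulty is to create this situation in a finite game, whose last round is played at a monopoly price. Most of our work goes into that construction.

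### 1.1 Related Works

**Repeated sales.** The closest papers are the three on finite horizons discussed above. With an infinite horizon, Devanur et al. [2019] transfer the folk theorem of Ausubel and Deneckere [1989] to repeated sales with partial commitment, and Immorlica et al. [2017] study one or several buyers without commitment. Those games have no last round from which play could unravel. In the learning literature [e.g., Amin et al., 2013], the seller commits to an algorithm.

**Recovering commitment in other models.** Doval and Skreta [2024] show that general short-term mechanisms do not rescue a durable-good seller facing two values. Commitment power can reappear in veto bargaining [Ali et al., 2023] and with many goods [Whitmeyer, 2026].

**Techniques we build on.** Using multiple equilibria near the deadline to enforce earlier play is the idea of Benoît and Krishna [1985]. Punishing a seller with a low-revenue equilibrium is the idea of Ausubel and Deneckere [1989]. Attributing an unexpected purchase to the highest value is standard in repeated sales. Non-threshold continuation equilibria appear in Laffont and Tirole [1988], and splitting beliefs while keeping all types indifferent appears in Hart [1985]. Our equal-revenue layers resemble the segments of Bergemann, Brooks and Morris [2015]. Appendix B follows the method of Harris, Reny and Robson [1995].

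## 2 Model and Preliminaries

**Repeated sales.** The buyer privately learns $v\sim F$. The smallest and largest points of the support of $F$ are $a\ge0$ and $b<\infty$. In each of $T$ rounds the seller posts a price $p\in[0,B]$, and the buyer accepts or rejects. Here $B\in[b,\infty]$, and $B=\infty$ allows all nonnegative prices. Acceptance gives the seller $p$ and the buyer $v-p$. Payoffs are summed without discounting. There is no public randomization unless we say so.

**Equilibrium.** An *equilibrium* is a perfect Bayesian equilibrium in Borel strategies. The seller's prices do not change her belief. She uses Bayes' rule after every answer that has positive probability under her current belief. The seller and every buyer value play optimally after every history.

**Populations.** A *population* is an unnormalized belief, that is, a finite nonzero measure $\mu$ on the support of $F$. We write $|\mu|$ for its mass and $\mu|_I$ for its restriction to $I$, and we set
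$$S_\mu(s)=\mu[s,\infty),\qquad \rho_\mu(s)=sS_\mu(s),\qquad M(\mu)=\max_s\rho_\mu(s).$$
A maximizer of $\rho_\mu$ is a *monopoly price*, and $M=M(F)$. An equilibrium $e$ *for* $\mu$ is one with prior $\mu/|\mu|$. Its revenue $R_e$ is the expected revenue multiplied by $|\mu|$.

**Imitation.** Fix an $m$-round equilibrium $e$. Against the seller's strategy, each buyer strategy yields an expected number of purchases $X\in[0,m]$ and an expected payment $Y\ge0$. Every value can use every strategy, so value $v$ earns
$$U_e(v)=\sup_{(X,Y)}\,(vX-Y).$$
This formula defines $U_e$ for all $v\ge0$. The function is convex, nondecreasing and $m$-Lipschitz, with $0\le U_e(v)\le mv$. We write $U'$ and $U'_-$ for its right and left derivatives.

In a $T$-round equilibrium for $F$, value $v$ pays at most
$$vU'(v)-U(v)=aU'(a)-U(a)+\int_{(a,v]}p\,dU'(p).$$
Integrating over $v$, as in Myerson [1981], gives
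$$R\le aU'(a)+\int_{(a,b]}\rho_F(p)\,dU'(p)\le TM.\tag{1}$$

**Responses.** An $m$-round *response* of $\mu$ to a price $p$ is a split $\mu=\mu_{\rm acc}+\mu_{\rm rej}$, together with an $(m-1)$-round equilibrium for each part. We require the gain from accepting,
$$\Delta(v)=v-p+U_{\rm acc}(v)-U_{\rm rej}(v),$$
to be nonnegative $\mu_{\rm acc}$-almost everywhere and nonpositive $\mu_{\rm rej}$-almost everywhere. If a part is zero, its equilibrium may be for any belief and contributes no revenue. The response has revenue $p|\mu_{\rm acc}|+R_{\rm acc}+R_{\rm rej}$ and utility $\max\{v-p+U_{\rm acc}(v),U_{\rm rej}(v)\}$.

Suppose we choose a response to every price, and the response to $p_0$ has the largest revenue. Then posting $p_0$ gives an equilibrium, and we say that this response is *sustained*. An indifferent buyer accepts with probability $d\mu_{\rm acc}/d\mu$, and any other buyer takes his strictly better action. The responses in Appendix A are given by explicit formulas that are Borel in the price.

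**Definition 2.1 (Generosity).** An equilibrium $e$ is *generous* if $U_e(v)\ge v$ for all $v\in[0,b]$. A population is generous if it has a generous equilibrium for some horizon.

**Definition 2.2 (Admissibility).** $F$ is *admissible* if it has a density bounded below by some $f_0>0$ on $[a,b]$ and, when $a=0$, this density is Lipschitz near $0$.

## 3 Interactions between an uninformed seller and an informed buyer

Our first theorem shows that the bound (1) is tight up to a constant, and that every lower revenue can be approached too.

**Theorem 3.1 (Benchmark achievable for all admissible $F$).** *Let $F$ be admissible and $B<\infty$. There is a constant $C$ such that, for every $T\ge C$:*

1. *every number in $[0,TM]$ is within $C$ of the revenue of some equilibrium;*
2. *in some equilibrium the buyer receives the item for free in all but $C$ rounds.*

These equilibria never place a belief outside the support of the preceding belief. The next theorem shows that some assumption on $F$ is necessary.

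**Theorem 3.2 (Benchmark unachievable for some $F$).** *Suppose $w>a$ satisfies*
$$a\,F(\{a\})>\int_{(a,w)}(v-a)\,dF(v).$$
*For every $B$ and $T$, with or without public randomization, every equilibrium has revenue at most*
$$T\max\Big\{a,\ \sup_{p\ge w}\rho_F(p)\Big\}+M.$$
*If $w>b$, every equilibrium has revenue exactly $aT$.*

For example, let $F$ have mass $3/5$ at $1/10$ and density $4/9$ on $(1/10,1]$. Then $M=1/9$. The hypothesis holds with $w=3/5$, so revenue is at most $8T/75+1/9=TM-\Omega(T)$.

### 3.1 Proof sketches of main theorems

Complete proofs are in Appendix A.

*Proof sketch of Theorem 3.1.* Let $p^*$ be a monopoly price, and suppose that the populations below and above $p^*$ are both generous. The seller can then separate them in the first round. Until a final phase of bounded length, she sells to the upper population at price $p^*-O(1/T)$ and does not trade with the lower one. It therefore suffices to show that restrictions of $F$ to intervals are generous. We do so in four steps.

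1. **Adding populations.** The sum of two generous populations is generous if their supports are ordered, or if their utilities have the same single kink. Whatever price is posted, one population accepts and the other rejects. Later prices offset the posted one, so the seller is willing to post zero.
2. **Creating generosity.** A population with a carefully sized lower tail has two equilibria of the two-round game with different revenues. The difference pays for a small discount one round earlier. Repeating this drives the opening price to zero.
3. **Narrow intervals away from zero.** We write such an interval as a sum of three populations from step 2, align their kinks, and apply step 1.
4. **The interval at zero.** Near zero, $F$ is almost uniform. We construct a three-round equilibrium with opening price zero, using responses that are not thresholds. ∎

*Proof sketch of Theorem 3.2.* The hypothesis is linear in the belief, so it survives one of the buyer's two answers to any price. Follow those answers. As long as a value of at least $w$ remains possible, that value is willing to imitate $a$. Once no such value remains, backward induction forces trade at price $a$ in every later round. Hence the slope of $U$ rises by at most one on $(a,w)$, and (1) gives the bound. ∎

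### 3.2 Difference between learning and acting on what is learned

In the revenue-maximizing construction, the seller learns in one round whether $v\ge p^*$. After a rejection she knows that there are gains from trade, but she cannot collect them, because every unexpected offer would be refused. Ananthakrishnan et al. [2024] identify this separation between learning and acting, and use it to rule out a full-information benchmark. The analogous benchmark here, $T\,\mathbb E[v]$, is likewise ruled out by (1). Yet the same separation makes $TM$ attainable. High values are willing to buy because they know that rejection will not be followed by an early discount.

## 4 Interactions without a price cap

When $B=\infty$, the seller can post a price that everyone must reject. A long game then has an equilibrium only if all shorter games with the same prior do. Existence in such short games is the only additional issue.

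**Theorem 4.1 (Benchmark achievable with unbounded prices).** *Let $B=\infty$. Conclusions 1 and 2 of Theorem 3.1 hold in each of the following cases:*

- *(i) $F$ is uniform on $[0,1]$;*
- *(ii) $F$ is admissible, and the players observe an independent uniform public signal at the start of each round;*
- *(iii) $F$ is admissible, and $F|_{[a,y]}$ has an equilibrium for every horizon and every $y\in(a,b]$.*

*Proof.* Appendix A.2 proves case (iii) together with Theorem 3.1. Its constructions remain valid when a public signal is present, so case (ii) follows from Proposition B.1. In case (i), the proof of Claim A.7 gives each $F|_{[0,y]}$ a two-round equilibrium and a generous three-round equilibrium. Lemma A.1 supplies all longer horizons, so (iii) applies. ∎

## 5 Discussion

We determined, up to an additive constant, the equilibrium revenues of long repeated sales games with admissible distributions. A fixed deadline and a lack of commitment do not by themselves force low revenue. Several questions remain.

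**Existence with neither a cap nor a signal.** We have not proved the existence hypothesis of Theorem 4.1(iii) for general non-uniform densities. In that variant of the model our result is conditional.

**Distributions with atoms.** We do not claim that Theorem 3.2 is tight in general. The best revenue for a small atom at the lowest value, or for a density that vanishes there, is not determined here.

**Equilibrium selection.** Our strategies depend on past prices as well as current beliefs, and the constant $C$ is large. It would be useful to know which refinements restore the ratchet effect, and how long the game must be before high revenue appears.

## Appendix A: Missing Proofs

### A.1 Building equilibria

In the constructions we consider utilities on $[0,b]$. An equilibrium $e$ for $\mu$ gives three kinds of response with one more round.

- **Pooled acceptance** of a price $p\le\min\operatorname{supp}\mu$. Everyone accepts, and $e$ follows either answer. The revenue is $p|\mu|+R_e$ and the utility is $(v-p)_++U_e(v)$. When $p=0$ we call this a *free round*.
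- **An idle round.** The price is $b$, everyone rejects, and $e$ follows either answer. Revenue and utility are unchanged.
- **Pooled rejection** of a price $p$ such that $U_e(v)\ge v-p$ on $\operatorname{supp}\mu$. Everyone rejects and $e$ follows. After an acceptance, the seller permanently believes that $v=\max\operatorname{supp}\mu$ and posts that price, while the buyer accepts exactly the prices at most his value. The revenue is $R_e$.

**Lemma A.1 (Enforcement).** *Let $e$ be a generous $K$-round equilibrium for $\mu$. Every response of $\mu$ with more than $K$ rounds and revenue at least $R_e$ can be sustained. In particular, prepending idle rounds and pooled acceptances to $e$ gives generous equilibria.*

*Proof.* Answer the price $b$ with an idle round and all other prices with pooled rejection. By induction, every horizon of at least $K$ has an equilibrium with payoffs $(R_e,U_e)$. To sustain the given response, answer every other price with pooled rejection followed by such an equilibrium. ∎

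**Lemma A.2 (Pooling).** *Let $\mu$ have lowest value $\ell$ and an equilibrium $e$ with $U_e(v)\ge v-\ell$. Prepending any number of pooled acceptances at price $\ell$ gives an equilibrium.*

*Proof.* Answer prices $p\le\ell$ with pooled acceptance and higher prices with pooled rejection. Price $\ell$ is optimal, and the new utility is again at least $v-\ell$. ∎

Call $\mu$ *playable* if $B<\infty$, or if $\mu$ has an equilibrium for every horizon. By Lemma A.2, $\mu$ is playable whenever its lowest value is a monopoly price. Put $B'=B$ if $B<\infty$, and $B'=b$ otherwise.

**Lemma A.3 (Indifference among prices).** *Let $\mu$ be playable and $r_j\to\infty$. Suppose that, for each $j$ and all sufficiently long horizons, every price in $[0,B']$ has a "level-$j$" response with revenue $r_j$. Then, for some $j$ and some horizon, the level-$j$ response to price $0$ can be sustained. The resulting equilibrium is generous.*

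*Proof.* Any response to price $0$ has utility at least $v$. If $B<\infty$, use level $1$ at every price.

Let $B=\infty$. Fix a horizon $m_1$ from which level $1$ is available, and fix an $m_1$-round equilibrium. Let $\bar R$ be the larger of its revenue and $r_1$. By induction, every horizon $m\ge m_1$ has an equilibrium with revenue at most $\bar R$. Indeed, use level $1$ for prices $p\le b$, and answer $p>b$ with pooled rejection followed by the preceding equilibrium. At most two revenues occur, so an optimal price exists. Finally, choose $j$ with $r_j\ge\bar R$, and perform the same step with level $j$ at a long enough horizon. Price $0$ is then optimal. ∎

**Lemma A.4 (Ordered sums).** *Let $\mu_1$ and $\mu_2$ be generous and supported in $[0,x]$ and $[x,b]$, where $x>0$. There are constants $j_0,K,c_0$ with the following property. For all integers $j\ge j_0$ and $m\ge j+K$, the population $\mu_1+\mu_2$ has an $m$-round response to every price in $[0,B']$ with revenue $jx|\mu_2|+c_0$. Consequently $\mu_1+\mu_2$ is generous if it is playable.*

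*Proof.* Take generous equilibria $e_i$ with $K_i$ rounds and payoffs $(R_i,U_i)$. By prepending free rounds to $e_1$, assume that
$$U_1(v)\ge(K_2+1)v\ge v+U_2(v).$$
Put $D=U_1(x)-U_2(x)-x\ge0$. For $j\ge\max\{K_1,(B'+D)/x\}$ and $p\in[0,B']$, let
$$q=x-\frac{p+D}{j}\in[0,x].$$
Let $\mu_1$ reject $p$ and play $e_1$. Let $\mu_2$ accept, make $j$ pooled acceptances at price $q$, and play $e_2$. Pad both continuations with idle rounds to reach any total horizon $m\ge j+K_2+1$. They are equilibria by Lemma A.1.

The gain from accepting is
$$\Delta(v)=v-p+j(v-q)_++U_2(v)-U_1(v).$$
It is nonpositive on $[0,q]$. It is nondecreasing on $[q,b]$ because $j\ge K_1$, and it vanishes at $x$. So this is a response. Its revenue is $(jx-D)|\mu_2|+R_1+R_2$. The last assertion follows from Lemma A.3. ∎

Say that a population with lowest value $\ell>0$ *has kink $h$* if it has a generous equilibrium whose utility on $[\ell,b]$ is $kv-y+(v-h)_+$, for some integer $k$ and real $y$.

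**Lemma A.5 (Overlapping sums).** *Let $\mu_1$ and $\mu_2$ both have lowest value $\ell>0$ and kink $h$. If $\mu_1+\mu_2$ is playable, it has kink $h$.*

*Proof.* Let $e_i,k_i,y_i$ be as in the definition. Fix $Y\ge B'+\max\{y_1,y_2\}$ and then a large integer $N$. Given $p\in[0,B']$:

- $\mu_1$ accepts, makes $N-k_1-1$ pooled acceptances at price $(Y-y_1-p)/(N-k_1-1)$, and plays $e_1$;
- $\mu_2$ rejects, makes $N-k_2$ pooled acceptances at price $(Y-y_2)/(N-k_2)$, and plays $e_2$.

For large $N$ these prices lie in $[0,\ell]$ for every such $p$. Pad the continuations with idle rounds. Both answers give each $v\in[\ell,b]$ the utility $Nv-Y+(v-h)_+$, so this is a response. Its revenue is $\sum_i\big((Y-y_i)|\mu_i|+R_{e_i}\big)$, which is independent of $p$ and unbounded in $Y$. Apply Lemma A.3. ∎

### A.2 Proof of Theorem 3.1

We use two claims about admissible $F$. They hold for every $B$ and are proved in Appendix A.4.

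**Claim A.6.** *If $a\le\ell<u\le b$, $u\le2\ell$ and $F[\ell,u]\le\ell f_0/16$, then $F|_{[\ell,u]}$ is generous.*

**Claim A.7.** *If $a=0$, then $F|_{[0,u]}$ is generous for all sufficiently small $u>0$. If $F$ is also uniform, this holds for all $u\in(0,b]$.*

Assume that every $F|_{[a,y]}$ is playable. This covers both Theorem 3.1 and Theorem 4.1(iii). Let $p^*\in[a,b)$ be a monopoly price. Each $F|_{[p^*,y]}$ is playable too, because its revenue curve on $[p^*,y]$ is $\rho_F(s)-sS_F(y)$, which is maximized at $p^*$.

Since $F$ is atomless, any subinterval of $[a,b]$ can be cut into finitely many intervals covered by the two claims. Adding them from left to right with Lemma A.4 shows that $F|_{[p^*,b]}$ and every $F|_{[a,y]}$ are generous. In particular, $F$ has a generous equilibrium $e$, which does not depend on $T$. Prepending free rounds to $e$ proves part 2.

If $p^*=a$, prepend to $e$ some idle rounds and $j$ pooled acceptances at price $a$. This gives revenue $jM+R_e$ for every $0\le j\le T-O(1)$.

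If $p^*>a$, apply Lemma A.4 to $F|_{[a,p^*]}$ and $F|_{[p^*,b]}$. It gives $T$-round responses to price $p^*$ with revenue $jM+c_0$ for every $j_0\le j\le T-K$. By Lemma A.1, each can be sustained once $jM+c_0\ge R_e$. In both cases the revenues come within a constant of every point of $[0,TM]$, which proves part 1. ∎

### A.3 Proof of Theorem 3.2

Define
$$\psi(\mu)=a\mu(\{a\})-\int_{(a,w)}(v-a)\,d\mu(v),$$
and call a belief *heavy* if $\psi(\mu)>0$. The prior is heavy, so $a>0$, and every heavy belief has an atom at $a$. Because $\psi$ is linear, from a heavy belief some answer to each price has positive probability and leads to a heavy belief.

Fix an equilibrium. Consider any history with $m$ rounds left, a heavy belief $\mu$ (normalized to mass one), and continuation payoffs $(R,U)$. We prove two statements by induction on $m$. Both are trivial for $m=0$.

**Step 1.** *If $\mu[w,\infty)=0$, then $R=am$ and $U(v)=m(v-a)$ for $v\ge a$.*

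Suppose the seller posts $p<a$. Rejection cannot have positive probability and lead to a heavy belief. If it did, value $a$ would sometimes reject and earn $0$ by induction, whereas accepting earns at least $a-p$. So acceptance has positive probability and leads to a heavy belief. By induction, accepting gives each $v\ge a$ the utility $a-p+m(v-a)$.

Value $a$ sometimes accepts, so rejecting gives it at most $a-p$. By the Lipschitz bound, rejecting gives $v$ at most $a-p+(m-1)(v-a)$. Thus all $v>a$ accept. Value $a$ must then accept surely, since otherwise rejection would lead to the heavy belief concentrated on $a$. The seller earns $p+a(m-1)$. Letting $p\uparrow a$ gives $R\ge am$.

Let $X$ be the expected number of purchases of value $a$ in equilibrium. That value pays $aX-U(a)$. A value $v>a$ can imitate it, so $v$ pays at most $vm-U(a)-X(v-a)$. Integrating,
$$R\le am-(m-X)\psi(\mu)-U(a).$$
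Hence $R=am$, $X=m$ and $U(a)=0$. Imitation and the Lipschitz bound now give $U(v)=m(v-a)$.

**Step 2.** *If $\mu[w,\infty)>0$ and $u$ is the lowest point of the support of $\mu|_{[w,b]}$, then $U'_-(u)-U'(a)\le1$.*

Condition on the public signal, if any, and on the current price. Let $W$ be the buyer's optimal utility at that point. Choose an answer of positive probability that leads to a heavy belief $\nu$, and let $V\le W$ be the utility from that answer. Both functions are convex. By optimality and continuity they agree on $\operatorname{supp}\nu$. In particular $W'(a)\ge V'(a)$.

If $\nu[w,\infty)=0$, Step 1 gives $V'(a)\ge m-1$, while $W'_-(u)\le m$. Otherwise, let $u'\ge u$ be the lowest point of the support of $\nu|_{[w,b]}$. Then
$$W'_-(u)\le W'_-(u')\le V'_-(u')\le V'(a)+1.$$
The last inequality is the induction hypothesis, since the current round adds only an affine function to the continuation utility. In both cases $W'_-(u)-W'(a)\le1$. Average over the signal and the price. One-sided derivatives commute with this average by bounded convergence, which proves the step.

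Now take $\mu=F$. If $F[w,\infty)=0$, Step 1 gives revenue $aT$. Otherwise Step 2 shows that $dU'$ has mass at most one on $(a,w)$. That interval contributes at most $M$ to (1), and the remaining weights in (1) sum to at most $T$. ∎

### A.4 Proof of Technical Claims

We first analyze the two-round game. For an atomless population $\mu$, define
$$\kappa(\mu)=\sup\{s\alpha:\ \alpha\ge0,\ s\text{ maximizes }\rho_\mu(z)-\alpha z\text{ over }z\ge0\}.$$
If $s\alpha>0$ for such a pair, then $s$ is at most every monopoly price $p^*$. Also, $\alpha$ is at most the slope of every chord of $\rho_\mu$ ending at $s$ from the left. When $\rho_\mu$ is piecewise continuously differentiable on $[0,p^*]$, it follows that
$$\kappa(\mu)\le\sup_{0<s\le p^*}s\,\rho'_\mu(s-).\tag{2}$$

**Lemma A.8 (Two rounds).** *Let $\mu$ be atomless.*

*(a) Let $0<\alpha<|\mu|$, let $c=\max_z(\rho_\mu(z)-\alpha z)$, and let $\bar s$ be the largest maximizer. There are $r>\bar s$ and a split $\mu=\mu^-+\mu^+$ such that:*

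- *$\mu^-$ is supported in $[0,r]$, and every maximizer is a monopoly price of $\mu^-$ with revenue $c$;*
- *$\mu^+$ has mass $\alpha$, is supported in $[\bar s,b]$, and has monopoly price $r$ with revenue $M(\mu)-c$.*

*(b) Every two-round response with revenue at least $M(\mu)+\kappa(\mu)$ can be sustained.*

*Proof.* In this proof write $S,\rho,M,\kappa$ for the quantities of $\mu$, and let $p^*$ be its smallest monopoly price.

(a) We have $0<c<M$ and $\bar s\le p^*$. Let $r>p^*$ be the largest solution of $\rho(r)=M-c$. Put $S^+(s)=S(s)$ for $s\ge r$, and
$$S^+(s)=\max\Big\{S(r),\ \max_{s\le z\le r}\frac{\rho(z)-c}{z}\Big\}\qquad(0<s\le r).\tag{3}$$
This function is continuous and nonincreasing. It equals $\alpha$ on $(0,\bar s]$, because $S(r)\le(M-c)/p^*\le\alpha$.

The function $S-S^+$ is nonincreasing too. Suppose $s<s'\le r$ and $S^+(s)>S^+(s')$. Then $S^+(s)=S(z)-c/z$ for some $z\in[s,s']$, while $S^+(s')\ge S(s')-c/s'$. Hence $S^+(s)-S^+(s')\le S(s)-S(s')$.

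So $S^+$ and $S-S^+$ define measures $\mu^+$ and $\mu^-$ with the stated supports. By (3) and the choice of $r$, we have $sS^+(s)\le M-c$ everywhere, with equality at $r$. We also have $\rho(s)-sS^+(s)\le c$, with equality at every maximizer.

(b) It suffices to give each price $p$ a response with revenue at most $M+\kappa$. Let $\ell$ be the lowest value of $\mu$. For $p\le\ell$ use pooled acceptance, noting that $\kappa\ge\ell|\mu|$. For any other $p\ge p^*$ use pooled rejection followed by price $p^*$.

For $\ell<p<p^*$, let $\alpha>0$ be the left slope at $p$ of the least concave majorant of $\rho$. Then $p$ lies between the smallest maximizer $\underline s$ and the largest maximizer $\bar s$ of $\rho(z)-\alpha z$. Moreover $\alpha\le S(\bar s)<|\mu|$, so (a) applies. Let $\mu^+$ accept and face last price $r$. Let $\mu^-$ reject and face a random last price $s\in\{\underline s,\bar s\}$ with mean $p$. The gain from accepting is
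$$v-p+(v-r)_+-\mathbb E(v-s)_+.$$
It is nonpositive for $v\le r$ and nonnegative for $v\ge\bar s$. The revenue is $p\alpha+M\le M+\kappa$. ∎

Next we build populations that have a kink. Fix $\ell>0$. Let $H$ be an atomless population whose lowest value $h>\ell$ is a monopoly price, and put
$$\omega(h)=\frac{(h-\ell)^2}{\ell(2h-\ell)}.$$
A *tail* for $H$ is an atomless measure $\tau$ on $[\ell,h]$ such that
$$|\tau|=\omega(h)|H|,\qquad \rho_\tau(s)\le\ell|\tau|\,\frac{h-s}{h-\ell}\quad\text{for }s\in[\ell,h].\tag{4}$$
Its lowest value is necessarily $\ell$. We use two sources of tails.

- **(T1)** The *standard tail* has density $\frac{|H|h(h-\ell)}{(2h-\ell)s^2}$ on $[\ell,h]$. It satisfies (4) with equality, and its density is at most $|H|(h-\ell)/\ell^2$.
- **(T2)** Suppose $\tau$ is supported on $[\ell,x]\subseteq[\ell,h]$, has density at least $d$ there, and has mass $\omega(h)|H|\le d\ell(h-\ell)/h$. Then $\tau$ is a tail. This follows from $\rho_\tau(s)\le s|\tau|-\ell d(s-\ell)$ on $[\ell,x]$.

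**Lemma A.9 (Creating generosity).** *Let $\tau$ be a tail for $H$, and let $h'$ be any monopoly price of $H$. For every $m\ge2$, the population $\mu=\tau+H$ has an $m$-round equilibrium with utility $(m-1)(v-\ell)_++(v-h')_+$. Moreover, $\mu$ has kink $h'$.*

*Proof.* Put $\alpha=|H|h/(2h-\ell)$ and $\varphi=|H|-\alpha$. Direct calculation gives $\ell|\tau|=\varphi(h-\ell)$ and $\ell|\mu|=h\alpha$. By (4),
$$\rho_\mu(s)\le\varphi h+\alpha s\qquad(\ell\le s\le h),\tag{5}$$
with equality at both endpoints. Thus $M(\mu)=h|H|$, and $h'$ is a monopoly price of $\mu$.

Consider a pair in the definition of $\kappa(\mu)$. If $s\le\ell$, its product is at most $\rho_\mu(s)\le\ell|\mu|$. If $\ell<s\le h$, its slope is at most $\alpha$ by (5). If $s>h$, its slope is zero. So $\kappa(\mu)\le\ell|\mu|$. By Lemma A.8(b), pooled acceptance of $\ell$ followed by price $h'$ is an equilibrium $e_0^-$, with revenue $M(\mu)+h\alpha$. Lemma A.2 gives the first assertion.

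We now find a better two-round equilibrium. Choose $r>h$ with $S_H(r)=\alpha$. At price $h$, let exactly the values above $r$ accept. The rejecters' revenue curve is $\rho_\mu(s)-\alpha s$ on $[0,r]$. By (5) and the optimality of $h$ for $H$, it is maximized at $h$, with value $\varphi h$. Give the rejecters last price $h$, and give the accepters one of their monopoly prices $r'\ge r$. The gain from accepting is
$$v-h+(v-r')_+-(v-h)_+,$$
which has the required signs. The revenue is at least $h\alpha+\varphi h+r\alpha=M(\mu)+r\alpha$. By Lemma A.8(b) we obtain an equilibrium $e_0^+$ with strictly more revenue than $e_0^-$.

Choose $\gamma=\ell/N$, with $N$ an integer, so that $\gamma|\mu|$ is at most this revenue difference. Put $c_k=\ell-k\gamma$. Suppose $k<N$ and we have equilibria $e_k^\pm$ of equal horizon with
$$U_{e_k^-}(v)\ge v-c_k,\qquad R_{e_k^+}\ge R_{e_k^-}+\gamma|\mu|.$$
Add one round. Answer deviations to $p<c_k$ with pooled acceptance, and deviations to $p\ge c_k$ with pooled rejection, in both cases followed by $e_k^-$. A deviation earns at most
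$$c_k|\mu|+R_{e_k^-}\le c_{k+1}|\mu|+R_{e_k^+}.$$
We can therefore sustain pooled acceptance of either $c_{k+1}$ or $c_k$, followed by $e_k^+$. Call these equilibria $e_{k+1}^-$ and $e_{k+1}^+$ respectively. They satisfy the same two conditions with $k+1$ in place of $k$. Since $c_N=0$, the equilibrium $e_N^-$ is generous.

Finally, the $m$-round equilibrium of the first assertion has revenue at least $(m-1)\ell|\mu|$. For large $m$, Lemma A.1 lets us prepend a free round to it. This shows that $\mu$ has kink $h'$. ∎

**Proof of Claim A.6.** Let $\mu=F|_{[\ell,u]}$ and $n=|\mu|$, so that $n/\ell\le f_0/16$. We repeatedly use the following fact:

$(*)$ If $\nu$ has density at least $|\nu|/\ell$ on an interval in $[\ell,\infty)$, then $\rho_\nu$ is nonincreasing there.

It follows from the identity $\rho_\nu(s')-\rho_\nu(s)=(s'-s)S_\nu(s')-s\,\nu[s,s')$. In particular $\ell$ is a monopoly price of $\mu$, so $\mu$ is playable.

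*Step 1: three scales.* Choose $h\in(\ell,u)$ with $h-\ell\le\ell/32$ and $\mu[\ell,h]\le n/32$. Put $H=\mu|_{[h,u]}$. Then choose $x_2\in(\ell,h)$, and afterwards $x_1\in(\ell,x_2)$, so that
$$\mu[\ell,x_2]\le\min\Big\{\frac{\omega(h)|H|}{2},\ \frac{f_0\ell(h-\ell)}{4h}\Big\},\qquad
\mu[\ell,x_1]\le\min\Big\{\frac{\omega(x_2)n}{4},\ \frac{f_0\ell(x_2-\ell)}{x_2}\Big\}.$$

*Step 2: three populations.* For $\theta\in[0,1/2]$, let
$$J=\mu|_{[x_2,h]}+(1-\theta)H.$$
Then $|J|\ge n/4$. By $(*)$, the lowest values of $J$ and $H$ are their monopoly prices. Define
$$\tau_2=\tfrac12\mu|_{[\ell,x_1]},\qquad \theta'=\frac{|\tau_2|}{\omega(x_2)|J|}\in(0,\tfrac12],\qquad P_2=\tau_2+\theta'J.$$
By (T2), $\tau_2$ is a tail for $\theta'J$.

Let $L$ have density $x_2|J|/s^2$ on $[x_1,x_2]$. The curve $\rho_{L+J}$ is constant on that interval, so both $x_1$ and $x_2$ are monopoly prices of $L+J$. Let $\tau_3$ be the standard tail for $(1-\theta')(L+J)$, and put
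$$P_3=\tau_3+(1-\theta')(L+J).$$
Since $|L+J|=x_2|J|/x_1\le2n$, the densities of $\tau_3$ and $L$ are at most $2n/\ell\le f_0/8$. Hence
$$\tau_1=\mu|_{[\ell,x_2]}-\tau_2-\tau_3-(1-\theta')L$$
has density at least $f_0/4$ on $[\ell,x_2]$. Its mass is continuous in $\theta$, positive, and at most $\omega(h)|H|/2$. So we can fix $\theta\in(0,1/2]$ with $|\tau_1|=\theta\,\omega(h)|H|$. By (T2), $\tau_1$ is a tail for $\theta H$. With $P_1=\tau_1+\theta H$ we have
$$\mu=P_1+P_2+P_3.$$
By Lemma A.9, $P_1$ has kink $h$, while $P_2$ and $P_3$ have kink $x_2$. All three have lowest value $\ell$.

*Step 3: $Q=P_2+P_3$ is generous.* By $(*)$, $\rho_Q$ is nonincreasing on $[\ell,x_1]$ and beyond $x_2$. On $[x_1,x_2]$ it has slope $\theta'|J|\le|Q|/2$. Since $x_2\le2\ell$, it follows that $\kappa(Q)\le\ell|Q|$. Lemma A.8(b) sustains pooled acceptance of $\ell$ in two rounds, so $Q$ is playable by Lemma A.2. Lemma A.5 now shows that $Q$ is generous.

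*Step 4: $Q$ also has kink $h$.* The density of $Q$ is at least $f_0/2$ on $[\ell,x_1]\cup[x_2,h]$, and at least $|J|/(2x_2)$ on $[x_1,x_2]$. It is therefore at least $n/(16\ell)$ throughout $[\ell,h]$.

Let $G$ be $(1-\theta)H$ plus its standard tail. That tail has density at most $n/(32\ell)$. So $\lambda=Q-G$ is supported on $[\ell,h]$, with density at least $n/(32\ell)$ and mass at most $n/32$. By $(*)$, $\ell$ is a monopoly price of $\lambda$.

Consider the following $m$-round response of $Q$ to price $\ell$:

- $G$ accepts, and continues with utility $(m-2)(v-\ell)_++(v-h)_+$, as in Lemma A.9;
- $\lambda$ rejects, and continues with utility $(m-1)(v-\ell)_+$, as in Lemma A.2.

For $v\ge\ell$ the gain from accepting is $(v-h)_+$, so the incentive conditions hold. The utility on $[\ell,b]$ is $(m-1)(v-\ell)+(v-h)_+$, and the revenue is at least $(m-1)\ell|Q|$. Because $Q$ is generous, for large $m$ Lemma A.1 sustains this response and lets us prepend a free round. So $Q$ has kink $h$.

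Lemma A.5, applied to $P_1$ and $Q$, shows that $\mu$ is generous. ∎

**Proof of Claim A.7.** Rescale values and prices by $1/u$, and normalize the mass. We obtain a probability measure $\mu$ on $[0,1]$ whose density $g$ is $\varepsilon$-Lipschitz and within $\varepsilon$ of $1$. Here $\varepsilon\to0$ as $u\to0$, and $\varepsilon=0$ if $F$ is uniform. We show that, for small $\varepsilon$, some three-round equilibrium opens at price $0$. All $O(\cdot)$ constants below are absolute.

Write $S$ and $\rho$ for the functions of $\mu$. On $[0,1]$ we have $\rho'=S-sg$ and, almost everywhere, $\rho''=-2+O(\varepsilon)$. Hence $\rho$ is strictly concave there. Up to errors $O(\varepsilon)$,
$$\rho(s)=s(1-s),\qquad p^*=\tfrac12,\qquad M(\mu)=\tfrac14,\qquad\kappa(\mu)=\tfrac18,$$
where $p^*$ is the monopoly price. For $0<p<p^*$ define $t=t(p)$ by $S(t)=\rho'(p)$. Then $t=2p(1+O(\varepsilon))$, and $p$ is the monopoly price of $\mu|_{[0,t]}$.

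*Step 1: two equilibria with two rounds.* At price $p$, let the values above $t$ accept. Use last price $p$ after rejection and $r'=\max\{t,p^*\}$ after acceptance. The gain from accepting is $v-p+(v-r')_+-(v-p)_+$, so this is a response. Its revenue is $\rho(p)+\rho(r')$.

For $p=0.3$ the revenue is $0.45+O(\varepsilon)$, and for $p=0.148$ it is $0.376096+O(\varepsilon)$. Both exceed $M(\mu)+\kappa(\mu)=0.375+O(\varepsilon)$. Lemma A.8(b) gives equilibria $e^+$ and $e^-$ respectively.

In the three-round game, answer price $0$ with pooled acceptance followed by $e^+$. Answer prices $p\ge0.148$ with pooled rejection followed by $e^-$. It remains to give each $p\in(0,0.148)$ a response with revenue at most $0.449+O(\varepsilon)$.

*Step 2: the split.* Choose $q$ and $\beta$ as follows.

| Case | Range of $p$ | $q$ | $\beta$ |
|---|---|---|---|
| I | $(0,\,0.072]$ | a fixed maximizer of $s\rho'(s)$ on $[0,p^*]$ | $p^2/(q-p)^2$ |
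| II | $(0.072,\,0.11]$ | $7p/2$ | $5/6$ |
| III | $(0.11,\,0.148)$ | $10p/3$ | $1$ |

In Case I, $q=1/4+O(\varepsilon)$. In all cases
$$t<q<p^*,\qquad \frac{p}{q-p}\le\sqrt\beta\le1,\qquad \beta q^2\le12p^2.$$

Put $\nu_1=\mu|_{[0,t]}$ and $\alpha=\rho'(q)$. Apply Lemma A.8(a) to $\mu|_{[t,1]}$ with slope $\alpha$. The unique maximizer is $q$, and $c=q^2g(q)$. We obtain $\mu|_{[t,1]}=\nu_2+\nu_3$, where:

- $\nu_2$ is supported in $[t,r]$, has mass $\rho'(p)-\rho'(q)$, and has monopoly price $q$ with revenue $c$;
- $\nu_3$ is supported in $[q,1]$, has mass $\alpha$, and has monopoly price $r$ with revenue $M(\mu)-c$.

By concavity, $(\rho(z)-c)/z$ is nonincreasing on $[q,1]$. So (3) gives $\rho_{\nu_3}(s)=\alpha s$ on $[0,q]$, and $\rho_{\nu_3}=\rho-c$ on $[q,p^*]$. The accepting and rejecting populations will be, respectively,
$$A=(1-\beta)\nu_2+\nu_3,\qquad N=\nu_1+\beta\nu_2.$$

*Step 3: the continuation for $A$.* The seller posts $q$. The part $\nu_3$ accepts and faces last price $r$. The part $(1-\beta)\nu_2$ rejects and faces last price $q$. If $\beta=1$, use pooled acceptance instead. This response has utility $(v-q)_++(v-r)_+$. Its revenue is $q\alpha+M(A)$, because $M(A)=(1-\beta)c+M(\mu)-c$, attained at $p^*$.

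By Lemma A.8(b) and (2), it suffices to check that $s\rho_A'(s)\le q\alpha$ on $(0,p^*)$. We have
$$\rho_A'(s)=\begin{cases}(1-\beta)S(t)+\beta\alpha,&0<s<t,\\(1-\beta)\rho'(s)+\beta\alpha,&t<s<q,\\\rho'(s),&q<s<p^*.\end{cases}$$

In Case I, the inequality follows from the choice of $q$ and from
$$tS(t)\le0.144\cdot0.856+O(\varepsilon)<q\alpha=0.125+O(\varepsilon).$$

In Cases II and III we have $q>0.252$. Since $(s\rho'(s))'=1-4s+O(\varepsilon)$, the inequality holds on $(q,p^*)$. In Case III it is immediate on $(0,q)$.

In Case II we have $q\le0.385$ and $\alpha\ge0.23-O(\varepsilon)$. On $(t,q)$, the derivative of $s\rho_A'(s)$ is at least $1-7q/3-O(\varepsilon)>0$, and its value at $q$ is $q\alpha$. On $(0,t)$,
$$s\rho_A'(s)\le t\Big(\frac16+\frac{5\alpha}6\Big)\le1.6\,t\alpha<q\alpha,$$
because $q/t=1.75+O(\varepsilon)$. So the response can be sustained in all three cases.

*Step 4: the continuation for $N$.* The seller posts $p$. The part $\beta\nu_2$ accepts and faces last price $q$. The part $\nu_1$ rejects and faces last price $p$. This response has utility $(v-p)_++(v-q)_+$ and revenue
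$$p^2g(p)+\beta p|\nu_2|+\beta c=p^2+2\beta p(q-p)+\beta q^2+O(\varepsilon p^2).\tag{6}$$

Put $\hat p=p+\beta(q-p)$. Then $\hat p^2\le\beta q^2$, since
$$\sqrt\beta\,q-\hat p=(1-\sqrt\beta)\big(\sqrt\beta(q-p)-p\big)\ge0.$$
On $(0,t)$ we have $\rho_N'(s)=2(\hat p-s)+O(\varepsilon p)$. On $(t,q)$ we have $\rho_N'(s)=2\beta(q-s)(1+O(\varepsilon))$. For all $s\ge t$ we have $\rho_N(s)\le\rho_N(q)=\beta c$. Together with (2), these facts give
$$M(N)\le\beta q^2+O(\varepsilon p^2),\qquad\kappa(N)\le\tfrac12\beta q^2+O(\varepsilon p^2).$$
So (6) exceeds $M(N)+\kappa(N)$ by at least
$$p^2-\tfrac12\beta(q-2p)^2-O(\varepsilon p^2).$$
The main term is at least $p^2/2$, $p^2/16$ and $p^2/9$ in Cases I, II and III respectively. Lemma A.8(b) sustains the response.

*Step 5: the first round.* With these two continuations, the gain from accepting $p$ in the first round is
$$v-p-(v-p)_++(v-r)_+.$$
It is nonnegative on $\operatorname{supp}A\subseteq[t,1]$ and nonpositive on $\operatorname{supp}N\subseteq[0,r]$. So we have a three-round response. Adding up the payments, its revenue is
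$$\rho(p)+q\alpha+M(\mu)=\tfrac14+p(1-p)+q(1-2q)+O(\varepsilon).$$
The term $p(1-p)+q(1-2q)$ is bounded as follows.

- In Case I it is at most $0.072\cdot0.928+0.125<0.192$.
- In Case II it equals $\frac92p-\frac{51}2p^2\le\frac{27}{136}<0.199$.
- In Case III it equals $\frac{13}3p-\frac{209}9p^2$, which is decreasing for $p\ge0.11$ and is below $0.196$ there.

Every positive price therefore earns at most $0.449+O(\varepsilon)$, while price $0$ earns $0.45+O(\varepsilon)$. For small $\varepsilon$ the seller posts $0$, and the equilibrium is generous. ∎

## Appendix B: Existence with a public signal

**Proposition B.1.** *Let $B=\infty$, and suppose an independent uniform public signal is drawn at the start of each round. Then every population has an equilibrium for every horizon.*

*Proof.* Give the probability measures on $\operatorname{supp}F$ the weak topology. Let $\mathcal K_m$ be the set of pairs $(R,U)$, where $R\in[0,mb]$ and $U:[0,b]\to[0,mb]$ is $m$-Lipschitz. It is convex, and compact in the uniform norm. We construct nonempty convex sets $E_m(\mu)\subseteq\mathcal K_m$ of $m$-round equilibrium payoffs, with closed graph in $\mu$. Start from $E_0(\mu)=\{(0,0)\}$.

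Given $E_{m-1}$, let $Z$ be the union of all its values and the pair $((m-1)b,0)$. That pair is the payoff of the equilibrium in which the seller always believes $v=b$. The set $Z$ is compact. Let $\Gamma(\mu)$ consist of all responses to prices $p\in[0,mb+1]$, each recorded by its price, its split and its two normalized continuation payoffs. We require a nonzero part $\nu$ to have its payoff in $E_{m-1}(\nu/|\nu|)$, and a zero part to have its payoff in $Z$. The incentive conditions are equivalent to
$$\int\Delta\,d\mu_{\rm acc}=\int\Delta_+\,d\mu.$$
This equation is preserved under limits, so $\Gamma$ has compact graph.

Every such price has a response in $\Gamma(\mu)$. To see this, temporarily allow zero parts any payoff in $\mathcal K_{m-1}$. Map a split to its allowed continuation payoffs. Map continuation payoffs to the measures $0\le\mu_{\rm acc}\le\mu$ that maximize $\int\Delta\,d\mu_{\rm acc}$. The product is a correspondence from a compact convex set to itself, with closed graph and nonempty convex values. The Kakutani–Fan–Glicksberg theorem gives a fixed point. If a part is zero, replace its payoff by $((m-1)b,0)$. This only makes the unused answer less attractive.

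Let $\underline R(\mu)$ be the supremum over prices of the smallest revenue of a response in $\Gamma(\mu)$ to that price. Compactness of the graph makes $\underline R$ lower semicontinuous. Hence the responses with revenue at least $\underline R(\mu)$ form a correspondence with closed graph. It is nonempty, since it contains a response of maximal revenue. Let $E_m(\mu)$ be the closed convex hull of their payoffs. It also has closed graph.

Each point of $E_m(\mu)$ is the mean payoff of a distribution over these responses. Let the public signal draw one, and let the seller post its price. Answer any other price with a response of smallest revenue. Treat prices above $mb+1$ like $mb+1$, which everyone rejects. No deviation is profitable. All choices are made from Borel sets with nonempty compact sections, so they can be made Borel by the Arsenin–Kunugui selection theorem. This completes the induction. ∎
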